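\documentclass[aps,twocolumn,amsmath,amssymb]{revtex4}

\begin{document}

\title{Activation energy of macroscopic network liquids as bounded by the cutoff of the potential energy landscape}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of small silica samples identify the activation energy of diffusion with the barrier for leaving the low-energy cutoff of the potential energy landscape. We derive the corresponding relation for every system size and temperature in a class of valence-limited network models with arbitrary geometry. All these networks are strong, even without a narrow distribution of barriers. Their diffusion constant and relaxation time deviate from the Arrhenius law of the cutoff barrier by at most one static factor, which measures how far a defect pair can separate. If this factor is bounded, the cutoff barrier is the macroscopic activation energy. For a three-dimensional SiO$_2$ network with free defects we determine diffusion and bond lifetime up to constants at all sizes. There the macroscopic activation energy is lower by half of the pair energy.
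\end{abstract}

\maketitle

Few glass-formers follow the Arrhenius law as closely as silica. Its oxygen self-diffusion constant $D$ has an activation energy of 4.7 eV \cite{Mik}, and in simulations $D$ is inversely proportional to the lifetime of a Si-O bond \cite{HK}. Saksaengwijit and Heuer \cite{SH} traced this behavior to the potential energy landscape (PEL) of a sample with 99 atoms. There the energies of the inherent structures (IS) end at a cutoff, formed by defect-free networks \cite{SRH}. Leaving a metabasin at the cutoff requires a narrowly distributed energy $V_{MB}\approx4.8$ eV, of which $V_0\approx0.8$ eV is due to the last saddle. The activation energy of $D$ agrees with $V_{MB}$, and the large prefactor was attributed to the number of defective IS.

A macroscopic sample, however, contains defects at every temperature and never reaches its cutoff. Defect theory then suggests that only half of the energy of a defect pair should enter \cite{MS}. This is seen in spin ice \cite{JH}, and the toric code shows different regimes for small and large samples \cite{Brown}. The cutoff picture has been extended to a finite non-network system \cite{Parmar}, whereas a later study of silica found no abrupt depletion of states \cite{Yu}. That limited valence makes a liquid strong has been proposed on the basis of simulations \cite{Moreno}. Rigorous size-independent bounds on the relaxation time exist for related models, such as the toric code \cite{AFH}. The closest one concerns the monomer-dimer model, i.e. valence one. It grows like $\lambda^3\ln^2\lambda$, where $\lambda$ is the inverse Boltzmann factor of a pair \cite{Chen}.

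Here we prove how the cutoff barrier enters the dynamics of networks of any size, valence and geometry. All results are analytical and refer to the following models.

A network consists of centers $v$. Each has $d_v\le d$ directions $h$, of which $b_v$ are occupied by orbitals, with $0<b_v<d_v$. We write $\sigma_h=1$ for an occupied and $\sigma_h=-1$ for an empty direction. Every direction ends at one of $M$ oxygen sites. At each site two or three directions of different centers meet. Two orbitals pointing into a site share a bridging oxygen. A site with an odd number of orbitals has a dangling bond and is a defect of energy $\epsilon>0$. Each $\sigma$ is an IS, and its probability $\pi(\sigma)$ contains one factor $z=e^{-\beta\epsilon}$ per defect. We assume that defect-free IS exist; they form the cutoff. One realization of SiO$_2$ is a body-centered cubic lattice of silicon atoms, each using four of its eight directions.

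In an elementary transition, called a swing, one orbital moves to an empty direction of its center. This displaces a defect, or it creates or removes a pair of energy $E_F=2\epsilon$. The saddle lies $V_0$ above the higher IS, so the rate is $k_0\min(1,\pi'/\pi)$ with $k_0=\nu e^{-\beta V_0}$. Every exit from the cutoff thus has the barrier $V_{MB}=E_F+V_0$. We define the corresponding time and one static quantity,
\begin{equation}
\tau^*=\frac{e^{\beta V_{MB}}}{\nu}=\frac1{k_0z^2},\qquad \Lambda=\frac{\rho}{z^2}.
\end{equation}
Here $\rho$ is the largest probability of a site to be defective. At fixed size and $T\to0$, $\Lambda$ tends to the number of two-defect IS with a defect at that site, divided by the number of IS at the cutoff. It thus makes the entropic factor of Ref.~\cite{SH} precise.

Relaxation is described by the Dirichlet form
\begin{equation}
\mathcal E(f)=k_0\sum_{\{\sigma,\sigma'\}}\min(\pi,\pi')\,[f(\sigma')-f(\sigma)]^2,
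\end{equation}
where a swing and its reverse are counted once. The longest relaxation time is $\tau=\max_f\mathrm{Var}f/\mathcal E(f)$. The integrated correlation time of an observable $g$ is
\begin{equation}
\tau[g]=\max_f\frac{\mathrm{Cov}(f,g)^2}{\mathrm{Var}\,g\;\mathcal E(f)}\le\tau ,\label{int}
\end{equation}
and the bond lifetime is $\tau_b=\max_h\tau[\sigma_h]$.

For diffusion we put an isotope label on one of the $N$ orbitals. It follows the swings and passes with rate $k_0$ (or faster) to any other orbital pointing into the same site, which is its position. With periodic boundaries and $\langle x^2(t)\rangle\simeq2Dt$, the standard variational formula \cite{Spohn} reads
\begin{equation}
D=\frac1N\min_\phi R,\qquad R=\sum\pi(\sigma)\,k\,(\Delta x+\Delta\phi)^2 .\label{var}
\end{equation}
The sum runs once over each transition of the labeled system, $k$ is its rate, and $\phi$ is a function of $\sigma$ and the labeled direction. Let $x_h$, with $|x_h|\le a$, be the $x$-component of the vector from a center to the end of $h$. The geometry enters through
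\begin{equation}
\ell^2=\frac1N\min_u\sum_{hh'}(x_h-x_{h'}+u_{v'}-u_v)^2,\label{ell}
\end{equation}
summed over directions $h$ of $v$ and $h'$ of $v'$ that meet at a site. This is the conductivity of the graph of centers, and it is of order $a^2$ for a connected periodic lattice. Below, $c$ and $C$ are positive constants independent of size and temperature, and $\asymp$ denotes equality up to such constants.

We establish three results. (I) Every network obeys, with $s=\max_h\mathrm{Var}\,\sigma_h$,
\begin{gather}
\frac{s}{4d\Lambda}\,\tau^*\le\tau_b\le\tau\le(10+20\Lambda)\,\tau^*,\label{A}\\
c\,\frac{\ell^2}{\tau^*}\le D\le2d^2\Lambda\,\frac{a^2}{\tau^*},\label{B}
\end{gather}
where $c$ depends only on $d$. (II) Ice-rule networks, defined by twofold sites and $d_v=2b_v$, obey $\tau_b\le5\tau^*$. If they are bipartite, also $\Lambda\le16/z$. They include a three-dimensional network with bounded $\Lambda$, for which $D\asymp a^2/\tau^*$ and $\tau\asymp\tau^*$. (III) For a three-dimensional SiO$_2$ network with free defects, specified below,
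\begin{equation}
\frac{D}{a^2}\asymp\frac1{\tau_b}\asymp\frac{\Lambda}{\tau^*}\asymp k_0\min\big(e^{-\beta E_F/2},\,Me^{-\beta E_F}\big).\label{C}
\end{equation}
Hence both sides of Eq.~\ref{B} are attained in three dimensions.

Can such a network become fragile? Since $\Lambda\le z^{-2}$, Eq.~\ref{A} gives $k_BT\ln(\nu\tau)\le V_0+2E_F+k_BT\ln30$, i.e. a time of order $\lambda^2$ at most. By Eq.~\ref{B} the activation energy of diffusion cannot exceed $V_{MB}$. Both $\mathcal E$ and $R$ increase with every rate. These two bounds therefore persist for arbitrary configuration-dependent saddle heights up to $V_0$. Super-Arrhenius growth without limit is excluded, however broad the distribution of these heights may be.

The main step towards Eq.~\ref{A} is an inequality for an auxiliary {\it balanced} system. In it every center has equally many occupied and empty directions. Some directions are joined in pairs by links between different centers, and the others are free. Each link prescribes a value of $\sigma_h\sigma_{h'}$. The weight $w(\sigma)$ contains one factor $y\in(0,1]$ per violated link. We claim that for every function $F$
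\begin{multline}
\sum_\sigma w(\sigma)[F(\sigma)-F(-\sigma)]^2\\
\le20\sum_{\{\sigma,\sigma'\}}\kappa\,\min(w,w')\,[F(\sigma')-F(\sigma)]^2 .\label{key}
\end{multline}
Here $\kappa=1$ if both directions of the swing are free, and $\kappa=y^{-2}$ otherwise. The proof combines the random pairings known from loop algorithms and counting problems \cite{pair} with the unwinding of alternating paths \cite{JS}. The essential point is that no factor of the system size appears.

We decorate $\sigma$ with a random pattern $\Gamma$. At each center the occupied directions are paired with the empty ones uniformly at random. Each satisfied link is tied independently with probability $1-y$, and all other links are cut. The joint weight is
\begin{equation}
W(\sigma,\Gamma)=\mathrm{const}\cdot(1-y)^{\#\mathrm{tied}}\,y^{\#\mathrm{cut}}\label{W}
\end{equation}
if $\sigma$ is compatible with $\Gamma$, and zero otherwise. Compatible means that paired directions have opposite signs and tied links are satisfied. Pairs and ties form strands $S$, which are open chains or rings. For given $\Gamma$, the compatible configurations have equal weight and differ by independent reversals $\sigma\to\sigma^S$.

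Now expand $F$ in products of the strand signs. The square of a coefficient involving $i$ strands enters the mean of $\sum_S[F(\sigma)-F(\sigma^S)]^2$ with the factor $4i$. It enters the mean of $[F(\sigma)-F(-\sigma)]^2$ with the factor 4 for odd $i$ and 0 for even $i$. As in the Efron-Stein inequality \cite{ES}, it thus suffices to bound $\sum W\sum_S[F(\sigma)-F(\sigma^S)]^2$.

A strand with $m$ pairs is reversed by $m$ successive swings, in a direction fixed by $\Gamma$. The squared change of $F$ is at most $m$ times the sum of the squared increments. For a ring we average over the $m$ links at which one may start, which cancels the factor $m$. It remains to add up the coefficient, or load, of one directed swing $\omega\to\omega'$ that reverses a pair $P$. Write $w_{min}=\min(w(\omega),w(\omega'))$.

Let $\Gamma^*$ arise from $\Gamma$ by cutting the tied links at $P$ and, for a ring, the starting link. If $i$ links are newly cut, then $W(\sigma,\Gamma)\le y^{-i}W(\omega,\Gamma^*)$. Given the swing, $\Gamma^*$ and these links determine $\Gamma$ and $\sigma$. A pattern that contains $P$ and has no tie at $P$ is compatible with $\omega$ exactly if it is compatible with $\omega'$. The total weight of these patterns is therefore at most $w_{min}$. It is at most $yw_{min}$ if $P$ has one satisfied and one violated link in $\omega$, because then $w(\omega)=w(\omega')$ and the satisfied link must be cut. Within these patterns every other link is independently tied with probability at most $1-y$. The strand beyond a link of $P$ thus contains on average at most $1/y$ pairs.

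In units of $w_{min}$ the loads are bounded as follows. (1) An open strand with $i=0$ gives 1. (2) For $i=1$ each of the two choices of the link gives $y^{-1}(1+1/y)$. (3) For $i=2$ the link already passed is violated and the link ahead is satisfied, which gives $y^{-2}y(1+2/y)$. (4) If $P$ is the first or last pair of a ring, then $i=2$ and the starting link is one of the two links of $P$. This gives $2y^{-2}$. (5) For any other pair of a ring, $i=3$ and exactly one link of $P$ is violated. The starting link is found at the far end of the strand behind this link, which gives $y^{-3}y$. Cases (4) and (5) exclude each other, so the total is at most $10y^{-2}$. If both directions are free, only case (1) occurs. Adding the reverse swing proves Eq.~\ref{key}.

How does this apply to a network that is not balanced? Take two independent equilibrium configurations $X$ and $Y$, so that $2\,\mathrm{Var}f=\langle[f(X)-f(Y)]^2\rangle$. Fix the set of directions on which they differ, and their common values elsewhere. On this set $Y=-X$. Both copies have the same valences, so the set is balanced at every center. A site with an odd number of differing directions is defective in exactly one copy. It has the constant weight $z$, and its differing directions are free. A site with two differing directions is defective in both copies or in neither. It acts as a link with $y=z^2$.

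We can thus apply Eq.~\ref{key} to $F=f(X)$ and sum over what was fixed. A swing $\{X,X'\}$ at the directions $h,h'$ then receives the coefficient
\begin{equation}
20\sum_Y\kappa\,\min[\pi(X)\pi(Y),\,\pi(X')\pi(Y')],
\end{equation}
where $Y'$ arises from $Y$ by the opposite swing. The terms with $\kappa=1$ contribute at most $20\min(\pi,\pi')$. Suppose that $h$ belongs to a link, and let $X$ denote the one of $X,X'$ in which its site is defective. Then $\pi(X)\le\pi(X')$, and this site is also defective in $Y$. These terms contribute at most $20z^{-4}\rho\,\pi(X)$, and the same holds for $h'$. Altogether $\mathrm{Var}f\le10(1+2\rho z^{-4})\,\mathcal E(f)/k_0$, which implies the upper bound in Eq.~\ref{A}.

In every swing at given $h,h'$, one of the two IS has a defect at the end of $h$. The sum of $\min(\pi,\pi')$ over these swings is hence at most $\rho$. This gives $\mathcal E(\sigma_h)\le4dk_0\rho$, and the choice $f=g=\sigma_h$ in Eq.~\ref{int} yields the lower bound in Eq.~\ref{A}. With $\phi=0$ in Eq.~\ref{var}, the same estimate yields the upper bound in Eq.~\ref{B}.

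For the lower bound on $D$ we use a comparison of paths, as for constrained lattice gases \cite{BT}. Fix $\phi$ and let $G_v(\sigma)$ be the average of $x_h+\phi(\sigma,h)$ over the orbitals of $v$. For directions meeting at a site define
\begin{equation}
\delta_{hh'}=x_h-x_{h'}+G_{v'}-G_v .
\end{equation}
This is the mean change of $x+\phi$ when the label is carried from an orbital of $v$ to one of $v'$ at fixed $\sigma$. From Eq.~\ref{ell} we have
\begin{equation}
N\ell^2\le\sum_{hh'}\langle\delta_{hh'}\rangle^2 .\label{geo}
\end{equation}
Two orbitals of one center can be exchanged by three swings via an empty direction. The label passes from $v$ to $v'$ if one swings orbitals to $h$ and $h'$ where necessary, transfers the label and undoes the swings. Both sequences restore $\sigma$, and no intermediate IS has more than two additional defects. Each transition used thus has a weight of at least $\pi(\sigma)/\tau^*$ in $R$. The lengths of the sequences, and the number of them using a given transition, are bounded in terms of $d$. The Cauchy-Schwarz inequality gives $\sum\langle\delta_{hh'}^2\rangle\le C\tau^*R$. Together with Eq.~\ref{geo} this completes (I).

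Next we consider ice-rule networks. They comprise the body-centered cubic example above and, after reversing $\sigma$ on one sublattice, water ice with Bjerrum defects. They are balanced themselves, with $y=z$. By symmetry $\mathrm{Cov}(f,\sigma_h)=\langle\sigma_h[f(\sigma)-f(-\sigma)]\rangle/2$. Eqs.~\ref{int} and \ref{key} then give $\tau_b\le5\tau^*$.

In a bipartite network every ring has an even number of pairs and admits both signs. A pattern $\Gamma$ therefore has the weight of Eq.~\ref{W} times $2^{\#\mathrm{strands}}$. A link $j$ can be violated only if it is cut and its ends lie on different strands, and then it is violated with probability $1/2$. Tie $j$, and then tie a cut link $j'$ at one end of the resulting open strand. Each step reduces the weight by a factor of at most $2z/(1-z)$. The final pattern and $j'$ determine the original one. For $z\le1/2$ this gives
\begin{equation}
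\Lambda\le8\,\bar m,\label{mbar}
\end{equation}
where $\bar m$ is the largest mean number of tied links on the strand through a given link. Since links are tied with probability at most $1-z$, we have $\bar m\le2/z$. For $z>1/2$ one trivially has $\Lambda\le4$.

For an example with bound pairs, take a diamond lattice of centers with valence four. Replace each bond by a chain of six centers with valence two, joining successive centers by two parallel links. The cutoff has an extensive entropy, because either link of each such pair may carry the oxygen. One of the three pairings at a chain center turns both strands back. Changing this pairing alters the number of strands by at most one, so its conditional probability, given the rest of $\Gamma$, is at least $1/5$. Any $k$ given chains are thus all passable with probability at most $(4/5)^{6k}$. There are at most $4\cdot3^{k-1}$ self-avoiding paths of $k$ chains from a given center, and $3(4/5)^6<1$. Hence $\bar m$ and $\Lambda$ are bounded for all sizes and temperatures. With $s=1$, Eqs.~\ref{A} and \ref{B} complete (II).

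What happens if the defects are free? Let each of the four orbitals of a silicon atom choose between two sites of its own, and let all sites be threefold. The centers, with $b_v=1$ and $d_v=2$, are then the edges of a connected trivalent graph on the sites. An IS is an orientation of this graph, as in the arrow representation of kagome dimers \cite{EZ}. How the edges are grouped into silicon atoms does not matter. We require that any two adjacent edges lie on a common ring of at most $L$ edges. We also require that any function $\psi$ of the sites, with mean $\bar\psi$, satisfies
\begin{equation}
[\psi(j)-\bar\psi]^2\le r\sum_{\mathrm{edges}}(\Delta\psi)^2\label{res}
\end{equation}
at every site $j$. This holds if $r$ is the largest electrical resistance between two sites, which stays bounded for a three-dimensional lattice in cubic boxes. An example is the (10,3)-a net with $L=10$. The constants in Eq.~\ref{C} depend only on $L$, $r$ and $\ell/a$.

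Each even set $A$ of defects is realized by $2^{M/2+1}$ orientations, which differ by reversed rings. The cutoff thus has the entropy $(4/3)k_B\ln2$ per silicon atom. The defects are independent with probability $p=z/(1+z)$, conditioned on an even total number. With $t=1-2p$,
\begin{equation}
\rho=p\,\frac{1-t^{M-1}}{1+t^M}\asymp\min(z,Mz^2).\label{rho}
\end{equation}
In particular $\rho\le p$ and $\rho\le2Mz^2$. One half of Eq.~\ref{C} is already contained in (I). For the other half we show that
\begin{equation}
\mathrm{Cov}(f,\chi)^2\le C\,\mathcal E(f)/(k_0\rho)\label{chi}
\end{equation}
for $\chi=\sigma_h$ and $\chi=\sigma_h\sigma_{h'}$, where $h,h'$ meet at a site $j$.

There is a ring through $j$, with at most $L$ edges, whose reversal changes the sign of $\chi$. Hence $\langle\chi\rangle=0$. Put $g(A)=\langle\chi f\,|A\rangle$ and $u=|g|$, so that $|\mathrm{Cov}(f,\chi)|\le\langle u\rangle$. The swing of an edge $v$ maps the orientations with defect set $A$ bijectively onto those with a set $A'$. It multiplies $\chi$ by a fixed sign $\eta_v$. Jensen's inequality yields
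\begin{equation}
\sum\min(P_A,P_{A'})\,[g(A)-\eta_vg(A')]^2\le\mathcal E(f)/k_0,\label{sign}
\end{equation}
where $P_A$ is the probability of $A$. The same bound follows for the increments of $u$. We exploit it in three steps.

(1) If $j\in A$, swing the edges of the ring in order, starting at $j$. This returns to $A$ with total sign $-1$, and no intermediate set is larger than $A$. Each transition occurs for at most two sets $A$. Thus $\langle1_{j\in A}u^2\rangle\le L\mathcal E(f)/2k_0$.

(2) Let $\langle\cdot\rangle_n$ be the average over sets of $n$ defects, $P_n$ their total probability, and $q=n/M$. The function $\psi(i)=\langle1_{i\in A}u\rangle_n$ has the mean $q\langle u\rangle_n$. On an edge $ii'$,
\begin{equation}
\psi(i)-\psi(i')=\langle1_{i\in A,\,i'\notin A}\,[u(A)-u(A')]\rangle_n .
\end{equation}
By the Cauchy-Schwarz inequality $\sum(\Delta\psi)^2\le qH_n$, where $P_nH_n$ is the contribution of the defect hops at this $n$ to the sum in Eq.~\ref{sign}, taken for $u$. Likewise $\psi(j)^2\le q\langle1_{j\in A}u^2\rangle_n$. Eq.~\ref{res} now gives $q\langle u\rangle_n^2\le2\langle1_{j\in A}u^2\rangle_n+2rH_n$. Summing over $n$ and using step (1),
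\begin{equation}
\sum_{n>0}P_n\frac nM\langle u\rangle_n^2\le K\equiv(L+2r)\frac{\mathcal E(f)}{k_0}.\label{K}
\end{equation}
For the binomial distribution the mean of $1/(n+1)$ is at most $1/Mp$, and even $n$ has probability at least $1/2$. Hence $\sum_{n>0}P_nM/n\le4/p$, which implies $(\sum_{n>0}P_n\langle u\rangle_n)^2\le4K/\rho$.

(3) It remains to treat the cutoff, $A=\emptyset$. For a fixed site $i$ put $\psi(i')=u(\{i,i'\})$ and $\psi(i)=u(\emptyset)$. Every increment of $\psi$ is a transition of weight $z^2P_0$ in Eq.~\ref{sign}, and it occurs for at most two $i$. Applying Eq.~\ref{res} at $i$ and averaging over $i$ gives
\begin{equation}
\Big(1-\frac1M\Big)^2[u(\emptyset)-\langle u\rangle_2]^2\le\frac{2r\,\mathcal E(f)}{k_0Mz^2P_0}.
\end{equation}
The term $n=2$ of Eq.~\ref{K} reads $(M-1)z^2P_0\langle u\rangle_2^2\le K$. Together these give $P_0u(\emptyset)^2\le CK/Mz^2\le2CK/\rho$. With step (2) we arrive at $\langle u\rangle^2\le CK/\rho$, which is Eq.~\ref{chi}. In particular $\tau_b\le C/k_0\rho$.

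To obtain $D$, let $B=(1+\sigma_h)(1+\sigma_{h'})/4$ indicate that both orbitals point into their common site. Its mean is $1/4$, so
\begin{equation}
\langle\delta_{hh'}\rangle/4=\langle B\delta_{hh'}\rangle-\mathrm{Cov}(B,\delta_{hh'}).
\end{equation}
For $B=1$, $\delta_{hh'}$ is the increment of $\phi$ in a single transfer of the label. Hence $\sum\langle B\delta_{hh'}^2\rangle\le R/k_0$. Each increment of $G_v$ in a swing is an increment of $x+\phi$ for a label on $v$. Hence $\sum_v\mathcal E(G_v)\le R$ and $\sum\mathcal E(\delta_{hh'})\le CR$. Bounding the covariance by Eq.~\ref{chi} and inserting into Eq.~\ref{geo} gives $N\ell^2\le CR/k_0\rho$ for every $\phi$. This completes (III).

The networks in (II) and (III) both have a cutoff with finite entropy, and both have one and the same escape barrier $V_{MB}$. Nevertheless their macroscopic activation energies are $V_0+E_F$ and $V_0+E_F/2$. A cutoff and a narrow barrier distribution therefore do not determine this energy. In (III) a sample with $M\ll e^{\beta E_F/2}$ displays $V_{MB}$ with a prefactor of order $M$, and so conceals the macroscopic value. The relation of Ref.~\cite{SH} and the law of Ref.~\cite{MS} appear as the two limits of Eq.~\ref{C}.

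With $E_F\approx4.0$ eV and $V_0\approx0.8$ eV \cite{SH}, these limits are 4.8 eV and 2.8 eV. The measured 4.7 eV suggests that the excitation seen in silica does not split into two freely moving halves. This fits the observation that most transitions near the cutoff belong to processes which only permute oxygen atoms \cite{SH2}, the mechanism behind the lower bound in Eq.~\ref{B}. The interpretation can be tested through the size dependence of $\Lambda$. It is not a theorem about atomistic silica. Our models omit angular strain and overcoordinated silicon, and dangling bonds recombine regardless of which one carries an oxygen. We have not treated the fragile regime at high temperatures, nor decided whether the factor $\Lambda$ in the upper bound on $\tau$ is needed.

In summary, for valence-limited networks the link between the PEL cutoff and transport can be controlled at every size and temperature: (1) All networks of this class are strong, in the sense of a bounded activation energy, without a narrow distribution of barriers. (2) The cutoff barrier is an upper limit for the activation energy of diffusion. (3) The prefactor of $D$ can be enhanced at most by the static factor $\Lambda$. (4) If $\Lambda$ is bounded, the barrier of the small sample is the macroscopic activation energy. (5) For the network with free defects the full enhancement is realized, $D\tau_b$ is constant up to bounded factors, and the macroscopic activation energy is $(V_{MB}+V_0)/2$.

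\begin{thebibliography}{99}
\bibitem{Mik} J. C. Mikkelsen, Appl. Phys. Lett. {\bf 45}, 1187 (1984).
\bibitem{HK} J. Horbach and W. Kob, Phys. Rev. B {\bf 60}, 3169 (1999).
\bibitem{SH} A. Saksaengwijit and A. Heuer, arXiv:cond-mat/0601259.
\bibitem{SRH} A. Saksaengwijit, J. Reinisch, and A. Heuer, Phys. Rev. Lett. {\bf 93}, 235701 (2004).
\bibitem{MS} L. Martin-Samos {\it et al.}, Phys. Rev. B {\bf 71}, 014116 (2005), as discussed in Ref.~\cite{SH}.
\bibitem{JH} L. D. C. Jaubert and P. C. W. Holdsworth, arXiv:1010.0970.
\bibitem{Brown} B. J. Brown, D. Loss, J. K. Pachos, C. N. Self, and J. R. Wootton, arXiv:1411.6643.
\bibitem{Parmar} A. D. S. Parmar, S. G. Kellers, and A. Heuer, arXiv:2307.10143.
\bibitem{Yu} Z. Yu, D. Morgan, M. D. Ediger, and B. Wang, arXiv:2202.11000.
\bibitem{Moreno} A. J. Moreno {\it et al.}, Phys. Rev. Lett. {\bf 95}, 157802 (2005); C. De Michele, P. Tartaglia, and F. Sciortino, arXiv:cond-mat/0606618.
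\bibitem{AFH} R. Alicki, M. Fannes, and M. Horodecki, J. Phys. A {\bf 42}, 065303 (2009).
\bibitem{Chen} X. Chen, W. Feng, Z. Ju, T. Miao, Y. Yin, and X. Zhang, arXiv:2504.02740.
\bibitem{Spohn} H. Spohn, J. Stat. Phys. {\bf 59}, 1227 (1990).
\bibitem{pair} H. G. Evertz, G. Lana, and M. Marcu, Phys. Rev. Lett. {\bf 70}, 875 (1993); M. Mihail and P. Winkler, Algorithmica {\bf 16}, 402 (1996); C. McQuillan, arXiv:1301.2880.
\bibitem{JS} M. Jerrum and A. Sinclair, SIAM J. Comput. {\bf 18}, 1149 (1989).
\bibitem{ES} B. Efron and C. Stein, Ann. Statist. {\bf 9}, 586 (1981).
\bibitem{BT} L. Bertini and C. Toninelli, arXiv:cond-mat/0304694.
\bibitem{EZ} V. Elser and C. Zeng, Phys. Rev. B {\bf 48}, 13647 (1993).
\bibitem{SH2} A. Saksaengwijit and A. Heuer, arXiv:cond-mat/0609684.
\end{thebibliography}

\end{document}
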